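\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\te}{\theta}
\newcommand{\bth}{\underline{\theta}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{$SO(d,1)$-invariant Yang-Baxter functions\\ and the existence of local observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hollands and Lechner associate a chiral quantum field theory with every crossing symmetric Yang-Baxter function $R$ that is invariant under a spin zero principal or complementary series representation of the de Sitter group $SO(d,1)$. Their fields are localized in half-lines, and the existence of observables in bounded intervals was left open. We decide this question for all $d\geq2$ and all such $R$, without assuming an explicit form of $R$. The interval algebras generate the whole Fock space from the vacuum if $R$ is the flip, and its even part if $R$ is minus the flip. In every other case they are trivial. The proof has two parts: a) a Hilbert-Schmidt condition on $R$ which is necessary for local observables, whatever the internal space, and b) a rigidity theorem for $SO(d,1)$-invariant operators satisfying this condition. For the explicit $R$-operators of Hollands and Lechner we also show that the massive models on two-dimensional Minkowski space have only trivial observables in double cones of any size.
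\end{abstract}

\section{Introduction}

An integrable quantum field theory in two dimensions can be specified by its two-body scattering operator. The operator-algebraic construction from this datum has two steps. One first uses the Yang-Baxter equation and crossing symmetry to obtain fields localized in wedges, or in half-lines if the theory is chiral. One then intersects the algebras of these fields to find observables in bounded regions. The second step decides whether one has a local theory at all. For massive models with finitely many particle species it can be approached through modular nuclearity \cite{L,AL}.

A sigma model with de Sitter target has the non-compact internal symmetry group $SO(d,1)$, so its particles must form an infinite-dimensional multiplet. Hollands and Lechner \cite{HL} carried out the first step in this situation. They constructed unitary, crossing symmetric, invariant solutions $R$ of the Yang-Baxter equation, closely related to the conformal $R$-operator of \cite{CDI}. From any such solution they obtained a net $I\mapsto\A_R(I)$ of von Neumann algebras on the lightray, which is one side of their proposed dS/CFT correspondence. They asked when these algebras are large, and when they form a conformal net on the circle \cite[Sect.~4.1]{HL}. Both questions come down to finding the space $\Hil_{\rm loc}=\overline{\A_R(I)\Om}$ generated from the vacuum $\Om$.

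\medskip

Several results on spaces of this kind are known. For a single species, Bostelmann, Lechner and Morsella \cite{BLM} treated the constant scattering functions $\pm1$, and found an obstruction to odd local observables when the scattering function tends to $-1$. The first theories with $\Hil_{\rm loc}=\Cl\Om$ were the free products of Longo, Tanimoto and Ueda \cite{LTU}. Lechner and Scotford \cite{LS} proved triviality for deformations by the rapidly oscillating function $e^{i\kappa\sinh\te}$, and Correa da Silva and Lechner \cite{CL} for twists of norm less than one. These results do not cover the de Sitter models, where $R$ is unitary and operator-valued. The compactness of gauge groups of split nets \cite{DL} does not settle the matter either. The split property is not among the assumptions, and the free theory, given by the flip $R=F$, has both the non-compact symmetry and many local observables.

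\medskip

In this article we determine $\Hil_{\rm loc}$ for the whole class. For every $d\geq2$, every spin zero principal or complementary series representation, and every invariant crossing symmetric $R$, we show in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:result}
\Hil_{\rm loc}=
\begin{cases}
\text{the whole Fock space} & \text{if } R=F,\\
\text{its even subspace} & \text{if } R=-F,\\
\Cl\Om & \text{otherwise.}
\end{cases}
\end{equation}
The invariant Yang-Baxter functions have not been classified, and we need no classification. Nor do we assume anything about $R$ at large rapidity. Thus \eqref{eq:result} covers the solutions of \cite{HL} with all their dressing factors, as well as any solution not yet found.

The argument runs as follows. In Sect.~\ref{sec:HS} we show that if there is a non-trivial local observable, then the scattering of one additional particle through some fixed $n$-particle state differs from free passage by a Hilbert-Schmidt operator. This difference is the expression in the kinematic residue equation of the form factor program \cite{Sm}, an equation derived rigorously for scalar massive models in \cite{BC}. Our proof does not use form factors. It shrinks the observable to a point, an idea used by Fredenhagen and J\"or{\ss} \cite{FJ} to construct conformal fields. In Sect.~\ref{sec:chiral} and Appendix~\ref{app} we show that an invariant operator with this Hilbert-Schmidt property is a multiple of the flip. The tool is the orthogonality relation for the similarity group of $\Rl^{d-1}$, an instance of the Duflo-Moore theorem \cite{DM}. Sect.~\ref{sec:massive} contains a second argument, limited to the explicit solutions, which also applies to massive particles.

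\section{Yang-Baxter functions and their field theories}

\subsection{Definitions}

We recall the setting of \cite{HL}. Let $\K$ be a separable Hilbert space with a conjugation $\Gamma$, and let $F$ be the flip on $\K\ot\K$. Scalar products are antilinear in the first argument, and $\langle k|_1$ denotes contraction of the first tensor factor with $k$. A subscript $i$ on an operator means that it acts on the factors $i,i+1$.

\begin{definition}
A {\em Yang-Baxter function} is a measurable function $R$ from $\Rl$ to the unitaries on $\K\ot\K$ which satisfies, almost everywhere,
\begin{gather}
R(-\te)=R(\te)^{-1},\qquad FR(\te)^*F=(\Gamma\ot\Gamma)R(\te)(\Gamma\ot\Gamma),\label{eq:tcp}\\
R_1(\te)R_2(\te+\te')R_1(\te')=R_2(\te')R_1(\te+\te')R_2(\te).
\end{gather}
It is {\em invariant} under a unitary representation $V$ commuting with $\Gamma$ if it commutes with all $V(g)\ot V(g)$. It is {\em crossing symmetric} if its matrix elements between product vectors extend to bounded analytic functions on $0<{\rm Im}\,\te<\pi$, with
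\[
\langle k_1\ot k_2,R(i\pi-\te)\,k_3\ot k_4\rangle=\langle k_2\ot\Gamma k_4,R(\te)\,\Gamma k_1\ot k_3\rangle .
\]
\end{definition}

The one-particle space is $\Hil_1=L^2(\Rl,d\te)\ot\K$, and $p=e^\te$ is the lightray momentum. The operator $(\boldsymbol R\Psi)(\te_1,\te_2)=R(\te_1-\te_2)\Psi(\te_2,\te_1)$ generates a unitary representation of the symmetric group on $\Hil_1^{\ot n}$. Let $\Pi_n$ project onto the space $\Hil_n$ of fixed vectors, called $R$-symmetric. On the Fock space $\Hil=\bigoplus_n\Hil_n$, with vacuum $\Om$, there are left and right creation operators
\[
z^\dagger(\varphi)\Psi_n=\sqrt{n+1}\,\Pi_{n+1}(\varphi\ot\Psi_n),\qquad
z'^\dagger(\varphi)\Psi_n=\sqrt{n+1}\,\Pi_{n+1}(\Psi_n\ot\varphi).
\]
Their adjoints $z(\varphi),z'(\varphi)$ act on $\Hil_n$ as $\sqrt n$ times the contraction of the first, respectively last, factor with $\varphi$. The left and right fields $\phi=z^\dagger+z$ and $\phi'=z'^\dagger+z'$ are essentially selfadjoint on the vectors of finite particle number.

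For a Schwartz function $f$ put $f^+(\te)=ip\int e^{iup}f(u)\,du$. The {\em left fields in} $O\subset\Rl$ are the operators $\phi(f^+\ot k)$ with $f$ real and supported in $O$, and $k=\Gamma k$. Right fields in $O$ are defined in the same way. Let $\M$ be the von Neumann algebra generated by the exponentials of the left fields in $\Rl_-$.

Translations act by $e^{ixE}$, where $E=\sum_ie^{\te_i}$ is the total momentum, and dilations shift all rapidities simultaneously. The TCP operator $\Theta$ reverses the order of the particles and conjugates each of them. Crossing symmetry enters our arguments only through the following known result.

\begin{proposition}[{\cite[Thm.~3.2, Prop.~3.3]{HL}, see also \cite{CL}}]\label{prop:modular}
Let $R$ be crossing symmetric. Then $\Om$ is cyclic and separating for $\M$, and $\M'$ is generated by the exponentials of the right fields in $\Rl_+$. The modular conjugation is $\Theta$, and the modular group consists of the dilations, with rapidity shift $2\pi$ per unit modular time.
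\end{proposition}

With $\M(x)=e^{ixE}\M e^{-ixE}$, the algebra of a bounded interval $I=(a,b)$ is
\[
\A_R(I)=\M(b)\cap\M(a)'.
\]
By the proposition, it consists of the bounded operators commuting with the exponentials of the left fields in $(-\infty,a)$ and of the right fields in $(b,\infty)$. The vector $\Om$ separates it. The space $\Hil_{\rm loc}=\overline{\A_R(I)\Om}$ is independent of $I$, and on it the net extends to a M\"obius covariant net on the circle \cite{BLM,HL}.

\subsection{Unitary representations of $SO^\uparrow(d,1)$}\label{sec:reps}

Let $G=SO^\uparrow(d,1)$, $d\geq2$, and $m=d-1=2\alpha$. We write $s=i\nu$ for the parameter of \cite{HL}, and $\kappa={\rm Re}\,s$. The principal series has $s\in i\Rl$, and the complementary series has $0<s<\alpha$. For the following standard facts see \cite[Sect.~2.2, App.~A]{HL} and \cite{Dob}.

The representation $V=V_\nu$ on $\K=\K_\nu$ is irreducible. Its space $\K^\infty$ of smooth vectors consists of the smooth functions on the future lightcone in $\Rl^{d+1}$ that are homogeneous of degree $-\alpha-s$, and $(V(g)v)(P)=v(g^{-1}P)$. The conjugation $\Gamma$ is unique up to a phase. In the complementary series it is complex conjugation. A function of degree $-m$ has an invariant integral $\int_B\omega(P)$, independent of the base $B$ of the cone.

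We use the flat base $P(x)=(\frac12(|x|^2+1),x,\frac12(|x|^2-1))$, $x\in\Rl^m$, and write $v(x)=v(P(x))$. This base misses only the ray through $Q_\infty=(1,0,1)$. One has
\[
\omega=d^mx,\qquad P(x)\cdot P(y)=\tfrac12|x-y|^2,\qquad P(x)\cdot Q_\infty=1,
\]
and smooth vectors satisfy
\begin{equation}\label{eq:decay}
v(x)=|x|^{-m-2s}\big(2^{\alpha+s}v(Q_\infty)+O(|x|^{-1})\big),\qquad |x|\to\infty.
\end{equation}
Schwartz functions of $x$ are smooth vectors. With $\hat v$ the Fourier transform, the map $v\mapsto\tilde v(\eta)=|\eta|^{-s}\hat v(\eta)$ identifies $\K$, with suitably normalized scalar product, with $L^2(\Rl^m)$.

The stabilizer $S\subset G$ of the ray through $Q_\infty$ is the group of similarities $g:x\mapsto tOx+y$, with $t>0$ and $O\in SO(m)$. It acts by
\begin{equation}\label{eq:sim}
\widetilde{V(g)v}(\eta)=t^\alpha e^{-iy\cdot\eta}\,\tilde v(tO^{-1}\eta).
\end{equation}
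We denote the translations by $T_y$. As in wavelet analysis, we call $v$ {\em admissible} if
\[
\|v\|_*^2:=\int|\tilde v(\eta)|^2\,|\eta|^{-m}\,d^m\eta<\infty .
\]

\begin{lemma}\label{lem:orth}
For a suitable multiple $dg$ of the measure $t^{-m-1}dt\,dO\,d^my$ on $S$,
\begin{equation}\label{eq:orth}
\int_S|\langle V(g)v,\psi\rangle|^2dg=
\begin{cases}\|\psi\|^2\|v\|_*^2,& m\geq2,\\ \sum_\pm\|\psi_\pm\|^2\|v_\pm\|_*^2,& m=1,\end{cases}
\end{equation}
where $\pm$ denotes restriction to $\pm\eta>0$. For every linear or antilinear Hilbert-Schmidt operator $Y$ defined on $\K$,
\begin{equation}\label{eq:orthHS}
\int_S\|YV(g)v\|^2dg\leq\|Y\|_{\rm HS}^2\|v\|_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:sim} and Plancherel's theorem, the $y$-integral is a constant times $t^m\int|\tilde v(tO^{-1}\eta)|^2|\tilde\psi(\eta)|^2d^m\eta$. The map $(t,O)\mapsto\eta'=tO^{-1}\eta$ takes $t^{-1}dt\,dO$ to a fixed multiple of $|\eta'|^{-m}d^m\eta'$ on the orbit of $\eta$. This orbit is $\Rl^m\setminus\{0\}$ for $m\geq2$ and a half-line for $m=1$, which gives \eqref{eq:orth}. For \eqref{eq:orthHS}, sum over $\psi=Y^*e_a$, with $(e_a)$ an orthonormal basis.
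\end{proof}

The invariant Yang-Baxter functions of \cite[Thm.~2.9, Prop.~2.10]{HL} have the form $R(\te)=\sigma(\te)R^{\nu\nu}_{\tau\te}$, with a scalar phase function $\sigma$ and a real constant $\tau$, which we take non-zero. For $\te\neq0$, the distributional kernel of $R^{\nu\nu}_\te$ on the flat base is a non-zero constant times
\begin{equation}\label{eq:kernel}
|x_1-x_2|^{-2i\te-2s}\,|x_1-y_1|^{-m+2i\te}\,|x_2-y_2|^{-m+2i\te}\,|y_1-y_2|^{-2i\te+2s}.
\end{equation}
Crossing symmetry is obtained in \cite[Thm.~3.4]{HL} for $\tau=-\alpha/\pi$ and suitable $\sigma$.

\section{Localization and a Hilbert-Schmidt condition}\label{sec:HS}

In this section $\K$ is arbitrary and no group is involved. Given a measurable $R$-symmetric function $\Xi:\Rl^n\to\K^{\ot n}$, $n\geq1$, and a point $\vartheta=(\bth,\te_0)=(\te_1,\dots,\te_n,\te_0)$, define a bounded operator $X_\Xi(\vartheta):\K\to\K^{\ot(n+1)}$ by
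\begin{equation}\label{eq:X}
X_\Xi(\vartheta)k=R_n(\te_n-\te_0)\cdots R_1(\te_1-\te_0)\big(k\ot\Xi(\bth)\big)-\Xi(\bth)\ot k .
\end{equation}
It compares the passage of one particle through $n$ others with free passage.

\begin{theorem}\label{thm:HS}
Let $R$ be a crossing symmetric Yang-Baxter function, and let $A=A^*\in\A_R(I)$ not be a multiple of the identity. Then there are $n\geq1$ with $(A\Om)_n\neq0$, and an $R$-symmetric function $\Xi:\Rl^n\to\K^{\ot n}$, non-zero on a set of positive measure, such that $X_\Xi(\vartheta)$ is Hilbert-Schmidt for almost all $\vartheta$.
\end{theorem}

\subsection{Left and right creation operators}

We need a one-particle wave function that can be created from either side of the origin. The function
\[
w(u)=\exp\big(-(-iu)^{1/2}-(-iu)^{-1/2}\big)
\]
is analytic in the upper half-plane, where $|w(u)|\leq\exp(-(|u|^{1/2}+|u|^{-1/2})/\sqrt2)$. On $\Rl$ it is a Schwartz function vanishing to infinite order at $0$, and $w^+=0$ by Cauchy's theorem. Hence
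\[
f_j=1_{u<0}\,(i\partial_u)^jw,\qquad g_j=-1_{u>0}\,(i\partial_u)^jw,\qquad j=0,1,\dots,
\]
are Schwartz functions, vanish to infinite order at $0$, and satisfy
\begin{equation}\label{eq:xi}
f_j^+=g_j^+=:\xi_j=p^j\xi_0 .
\end{equation}
Moreover $\xi_0\neq0$ almost everywhere, since $\xi_0/p$ is the Fourier transform of a non-zero $L^2$-function supported in a half-line.

Let $D=z^\dagger-z'^\dagger$. The formulas defining $D(\xi\ot k)\Xi$ make sense pointwise, even if $\Xi$ is not square integrable.

\begin{lemma}\label{lem:vdm}
For almost every $\vartheta$ there are numbers $c_j(\vartheta)$ such that, for all $k\in\K$,
\[
X_\Xi(\vartheta)k=\sum_{j=0}^nc_j(\vartheta)\,\big(D(\xi_j\ot k)\Xi\big)(\vartheta).
\]
\end{lemma}
\begin{proof}
Let $\varphi=\xi\ot k$. As $\Pi_{n+1}\boldsymbol R_i=\Pi_{n+1}$, we have $D(\varphi)\Xi=\sqrt{n+1}\,\Pi_{n+1}Y$, where
\[
Y=\boldsymbol R_n\cdots\boldsymbol R_1(\varphi\ot\Xi)-\Xi\ot\varphi,\qquad Y(\vartheta)=\xi(\te_0)X_\Xi(\vartheta)k .
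\]
The braid relations give $\boldsymbol R_i(\boldsymbol R_n\cdots\boldsymbol R_1)=(\boldsymbol R_n\cdots\boldsymbol R_1)\boldsymbol R_{i+1}$ for $i<n$. So $Y$ is $R$-symmetric in its first $n$ variables, and therefore
\[
(n+1)\Pi_{n+1}Y=Y+\sum_{i=1}^n\boldsymbol R_i\cdots\boldsymbol R_nY .
\]
At $\vartheta$, the $i$-th summand is a unitary applied to the value of $Y$ at the point where $\te_i$ has been moved to the last place. Consequently
\[
\sqrt{n+1}\,\big(D(\xi_j\ot k)\Xi\big)(\vartheta)=\sum_{i=0}^ne^{j\te_i}\,\xi_0(\te_i)\,X^{(i)}k,
\]
with operators $X^{(i)}$ independent of $j$, and $X^{(0)}=X_\Xi(\vartheta)$. Almost everywhere, the $\te_i$ are distinct and $\xi_0(\te_0)\neq0$. It remains to invert the Vandermonde matrix $(e^{j\te_i})_{i,j=0}^n$.
\end{proof}

Locality will be used in the following form. Suppose that a bounded operator $A$ commutes with $e^{it\phi(\varphi)}$ for all $t$, and put $\Psi=A\Om$. Then $\langle\phi(\varphi)\Psi',\Psi\rangle=\langle\Psi',A\varphi\rangle$ for all $\Psi'\in\Hil_{n+1}$, that is,
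\begin{equation}\label{eq:comm}
z^\dagger(\varphi)\Psi_n+z(\varphi)\Psi_{n+2}=(A\varphi)_{n+1}.
\end{equation}
The same holds for right fields, with primes.

\subsection{Shrinking an observable to a point}

Using $E$ and the rapidity differences as coordinates, we write
\[
\Om^\perp=L^2(\Rl_+,dE/E;\mathcal N),\qquad \mathcal N=\textstyle\bigoplus_{n\geq1}\mathcal N_n .
\]
Dilations rescale $E$, and $\Theta$ acts pointwise by a conjugation $\Theta_0$ of $\mathcal N$. For $A\in\A_R(I)$ let $\Psi$ be the component of $A\Om$ in $\Om^\perp$. The corresponding vector for the dilated operator $A_\la\in\A_R(\la I)$ is $E\mapsto\Psi(\la E)$.

\begin{lemma}\label{lem:scaling}
Let $A$ be as in Theorem~\ref{thm:HS}. There are an integer $h\geq1$ and a non-zero $\Phi\in\mathcal N$ such that $\Psi^\la(E)=\la^{-h}\Psi(\la E)$ satisfies
\[
\lim_{\la\to0}\big\|(1+E)^{-h-1}(\Psi^\la-E^h\Phi)\big\|=0 .
\]
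\end{lemma}
\begin{proof}
Since $\Om$ is separating, $\Psi\neq0$. For $I=(a,b)$, the vectors $e^{-ibE}\Psi$ and $e^{-iaE}\Psi$ are fixed by the Tomita operators of $\M$ and $\M'$, respectively. By Proposition~\ref{prop:modular}, they therefore extend to $\mathcal N$-valued Hardy space functions of $\log E$ on the two opposite strips $-\pi<\arg E<0$ and $0<\arg E<\pi$. For each of them, the boundary value at $-E$ is $\Theta_0$ applied to the value at $E>0$.

Removing the exponential factors, we find that $\Psi$ extends analytically to both half-planes, with common $L^2_{\rm loc}$ boundary values $\Psi(E)$ at $E$ and $\Theta_0\Psi(E)$ at $-E$. By Morera's theorem it is analytic on $\Cl\setminus\{0\}$. The Hardy bounds give $\int_{|E|<1}\|\Psi(E)\|^2|E|^{-2}d^2E<\infty$, so its Laurent series has only positive powers. Let $E^h\Phi$ be the leading term.

Then $\Psi^\la(E)\to E^h\Phi$ pointwise, and $\|\Psi^\la(E)\|\leq CE^h$ for $E\leq1/\la$. On this range dominated convergence applies. The part of $(1+E)^{-h-1}\Psi^\la$ with $E>1/\la$ has norm at most $\la\|\Psi\|$.
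\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
After a dilation we may assume $I\subset(-1,1)$. Choose $n$ with $\Phi_n\neq0$, and put $\Xi=E^h\Phi_n$. Clearly $(A\Om)_n\neq0$.

Fix $j$ and write $f=f_j$, $g=g_j$. Let $\rho$ be a smooth function that vanishes near $[-1,1]$ and equals $1$ outside $[-2,2]$. Put $f_\la(u)=\rho(u/\la)f(u)$ and $g_\la(u)=\rho(u/\la)g(u)$. These functions are supported to the left and to the right of $\la I$. Apply \eqref{eq:comm} to $\la^{-h}A_\la$, and extend complex linearly in the test function and in $k$. This gives
\begin{align*}
z^\dagger(f_\la^+\ot k)\Psi^\la_n+z\big((\bar f_\la)^+\ot\Gamma k\big)\Psi^\la_{n+2}&=\la^{-h}\big(A_\la(f_\la^+\ot k)\big)_{n+1},\\
z'^\dagger(g_\la^+\ot k)\Psi^\la_n+z'\big((\bar g_\la)^+\ot\Gamma k\big)\Psi^\la_{n+2}&=\la^{-h}\big(A_\la(g_\la^+\ot k)\big)_{n+1}.
\end{align*}
Since $f,g$ vanish to infinite order at $0$, the differences $f_\la-f$ and $g_\la-g$ tend to zero in Schwartz space faster than any power of $\la$. On the other hand $\|\Psi^\la\|\leq\|\la^{-h}A_\la\|=\la^{-h}\|A\|$. We may thus replace $f_\la,g_\la$ by $f,g$, with errors that tend to zero in norm. By \eqref{eq:xi} the right hand sides then agree, and subtraction yields
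\begin{equation}\label{eq:diff}
D(\xi_j\ot k)\Psi_n^\la=z'\big((\bar g)^+\ot\Gamma k\big)\Psi^\la_{n+2}-z\big((\bar f)^+\ot\Gamma k\big)\Psi^\la_{n+2}+o(1).
\end{equation}

Let $1_\Lambda$ be the projection onto $E\leq\Lambda$, and $(e_a)$ an orthonormal basis of $\K$. For $\zeta=(\bar f)^+$, the Cauchy-Schwarz inequality gives
\begin{align*}
\sum_a\|1_\Lambda z(\zeta\ot\Gamma e_a)\Psi^\la_{n+2}\|^2
&=(n+2)\int_{E(\vartheta)\leq\Lambda}d\vartheta\,\Big\|\int d\te\,\overline{\zeta(\te)}\,\Psi^\la_{n+2}(\te,\vartheta)\Big\|^2\\
&\leq(n+2)\,\|(1+\Lambda+p)^{h+1}\zeta\|^2\,\|(1+E)^{-h-1}\Psi^\la\|^2 .
\end{align*}
This stays bounded as $\la\to0$, by Lemma~\ref{lem:scaling} and the rapid decay of $\zeta$ in $p$. The term with $z'$ is estimated in the same way. Since creation operators increase $E$, the lemma also gives $1_\Lambda D(\xi_j\ot k)\Psi_n^\la\to1_\Lambda D(\xi_j\ot k)\Xi$ in norm. From \eqref{eq:diff} and Fatou's lemma we conclude
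\[
\sum_a\|1_\Lambda D(\xi_j\ot e_a)\Xi\|^2<\infty\qquad\text{for all }\Lambda\text{ and }j .
\]
Hence $k\mapsto(D(\xi_j\ot k)\Xi)(\vartheta)$ is Hilbert-Schmidt for almost all $\vartheta$. Lemma~\ref{lem:vdm} completes the proof.
\end{proof}

\section{Local observables of the $SO^\uparrow(d,1)$-invariant models}

From now on $V=V_\nu$ is one of the representations of Sect.~\ref{sec:reps}.

\subsection{Chiral theories with de Sitter target}\label{sec:chiral}

At a fixed point $\vartheta$ with $\Xi(\bth)\neq0$, the operator \eqref{eq:X} has the form
\begin{equation}\label{eq:Xabs}
Xk=(1\ot U)(R\ot1)(k\ot\Xi)-\Xi\ot k .
\end{equation}
Here $R=R(\te_1-\te_0)$ is a single operator, $U$ is a unitary on $\K^{\ot n}$, and $\Xi\in\K^{\ot n}$ is a non-zero vector.

The factor $R$ can be isolated because $U$ does not act on the first tensor factor. Choose a unit vector $\chi\in\K^{\ot(n-1)}$ such that $\psi_0=(1\ot\langle\chi|)\Xi$ is non-zero. For $W\in\K\ot\K$ we have
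\[
\langle W,R(k\ot\psi_0)\rangle=\big\langle(1\ot U)(W\ot\chi),\,Xk+\Xi\ot k\big\rangle .
\]
If $W=\int q_y\ot k'_y\,d\mu(y)$ is a superposition of product vectors, with a finite complex measure $\mu$, it follows that
\begin{equation}\label{eq:slot}
|\langle W,R(k\ot\psi_0)\rangle|\leq\|W\|\,\|Xk\|+\|k\|\int\|k'_y\|\,\|\langle q_y|_1\Xi\|\,d|\mu|(y).
\end{equation}
The antilinear map $q\mapsto\langle q|_1\Xi$ is Hilbert-Schmidt. If $X$ is Hilbert-Schmidt as well, then \eqref{eq:orthHS} applies to both terms. This leads to the following rigidity theorem, which we prove in Appendix~\ref{app}.

\begin{theorem}\label{thm:rigid}
Let $R$ be a unitary on $\K_\nu\ot\K_\nu$ that commutes with all $V(g)\ot V(g)$ and satisfies $FR^*F=(\Gamma\ot\Gamma)R(\Gamma\ot\Gamma)$. If \eqref{eq:Xabs} is Hilbert-Schmidt for some $n\geq1$, some unitary $U$ and some $\Xi\neq0$, then $R$ is a multiple of $F$.
\end{theorem}

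We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $V_\nu$ be a spin zero principal or complementary series representation of $SO^\uparrow(d,1)$, and let $R$ be any crossing symmetric Yang-Baxter function invariant under $V_\nu$.
\begin{itemize}
\item[a)] If $R=F$ almost everywhere, then $\Hil_{\rm loc}=\Hil$.
\item[b)] If $R=-F$ almost everywhere, then $\Hil_{\rm loc}=\bigoplus_n\Hil_{2n}$.
\item[c)] In all other cases, $\A_R(I)=\Cl1$ for every bounded interval $I$.
\end{itemize}
\end{theorem}
\begin{proof}
$c)$ Suppose $\A_R(I)\neq\Cl1$, and take $n$ and $\Xi$ from Theorem~\ref{thm:HS}. By Fubini's theorem there is a set $Z\subset\Rl^n$ of positive measure such that, for each $\bth\in Z$, we have $\Xi(\bth)\neq0$ and $X_\Xi(\bth,\te_0)$ is Hilbert-Schmidt for almost all $\te_0$. Fixing one such $\bth$ and varying $\te_0$, we obtain from Theorem~\ref{thm:rigid} that $R(\te)=\sigma(\te)F$ almost everywhere, with a measurable phase $\sigma$. Then
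\begin{equation}\label{eq:scalar}
X_\Xi(\bth,\te_0)k=\Big(\prod_{i=1}^n\sigma(\te_i-\te_0)-1\Big)\,\Xi(\bth)\ot k .
\end{equation}
As $\dim\K=\infty$, the product must equal $1$ for every $\bth\in Z$ and almost every $\te_0$.

Fix $\te_2,\dots,\te_n$ such that the corresponding section $Z_1\subset\Rl$ of $Z$ has positive measure. For $\te_1,\te_1'\in Z_1$, the functions $\sigma(\te_1-\cdot)$ and $\sigma(\te_1'-\cdot)$ agree almost everywhere. By Steinhaus' theorem, $Z_1-Z_1$ contains a neighbourhood of $0$. So $\sigma\in L^\infty(\Rl)$ is invariant under all translations, and hence constant. By \eqref{eq:tcp}, $\sigma=\pm1$.

The other two cases are the free Bose and Fermi theories, treated for one species in \cite{BLM}.

$a)$ Here $\phi=\phi'$ is the free current. The Weyl operators with test functions in $I$ belong to $\A_R(I)$, and $\Om$ is cyclic for them.

$b)$ Here $\{\phi(\varphi),\phi(\varphi')\}=2\,{\rm Re}\langle\varphi,\varphi'\rangle$ and $\phi'(\varphi)=-i\phi(i\varphi)(-1)^N$, where $N$ is the particle number. For real $f_0\in C_0^\infty(I)$ put $\zeta(\te)=e^{i\pi/4}p^{1/2}\int e^{iup}f_0(u)\,du$. If $f$ is real and supported outside $I$, then
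\[
\langle\zeta,f^+\rangle=\frac{\sqrt\pi}{2}\iint\frac{f(u)f_0(u')}{|u-u'|^{3/2}}\,e^{\frac{i\pi}{4}(1+3\,{\rm sgn}(u-u'))}\,du\,du' .
\]
This is imaginary if $f$ is supported to the left of $I$, and real if it is supported to the right. Thus for $\Gamma$-real $k,k'$, the bounded operator $\phi(\zeta\ot k)$ anticommutes with $\phi(f^+\ot k')$ in the first case and with $\phi(if^+\ot k')$ in the second. Even polynomials in the operators $\phi(\zeta\ot k)$ therefore lie in $\A_R(I)$. The functions $\zeta$ are total in $L^2(\Rl)$ by the Reeh-Schlieder argument, so $\Hil_{\rm loc}$ contains the even subspace.

Conversely, $(-1)^N$ normalizes $\A_R(I)$, so it suffices to exclude non-zero odd selfadjoint elements. For such an element Theorem~\ref{thm:HS} gives an odd $n$. Then \eqref{eq:scalar} equals $-2\,\Xi(\bth)\ot k$, which is not Hilbert-Schmidt in $k$ where $\Xi(\bth)\neq0$.
\end{proof}

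This answers both questions of \cite[Sect.~4.1]{HL}. The vacuum is cyclic for the interval algebras only if $R=F$, and a non-trivial conformal net on the circle arises only if $R=\pm F$. For every other $R$, in particular those of \cite[Thm.~3.4]{HL}, the half-sided modular inclusion $\M(-1)\subset\M$ has trivial relative commutant.

\subsection{Massive theories in two dimensions}\label{sec:massive}

The proof of Theorem~\ref{thm:HS} relies on dilations. For the explicit kernels \eqref{eq:kernel}, compactness suffices in place of the Hilbert-Schmidt property. Then neither dilations nor crossing symmetry are needed.

\begin{theorem}\label{thm:massive}
Let $R(\te)=\sigma(\te)R^{\nu\nu}_{\tau\te}$, $\tau\neq0$, be one of the Yang-Baxter functions of Sect.~\ref{sec:reps}. Let $H,H'\subset L^2(\Rl,d\te)$ be any two real subspaces with dense complex spans. If a bounded operator $A$ commutes with $e^{i\phi(\xi\ot k)}$ and $e^{i\phi'(\xi'\ot k)}$ for all $\xi\in H$, $\xi'\in H'$ and $k=\Gamma k$, then $A\in\Cl1$.
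\end{theorem}

For particles of positive mass on two-dimensional Minkowski space, take for $H$ and $H'$ the one-particle spaces of the two wedges spacelike to a given double cone. The theorem then says that the algebra of this double cone is trivial, however large the double cone is.

\begin{proof}
Put $\Psi=A\Om$. For $\xi\in H$ and all $k\in\K$, equation \eqref{eq:comm} gives
\[
z^\dagger(\xi\ot k)\Psi_n-(A(\xi\ot k))_{n+1}=-z(\xi\ot\Gamma k)\Psi_{n+2}.
\]
The right hand side is a Hilbert-Schmidt operator in $k$. The left hand side is complex linear in $\xi$, and continuous in $\xi$ in operator norm. It is therefore compact in $k$ for every $\xi\in L^2(\Rl)$. The same holds with primes. By subtraction, $k\mapsto D(\xi\ot k)\Psi_n$ is compact for all $\xi$.

Suppose that $\Psi_n\neq0$ for some $n\geq1$. Fix a unit vector $e\in\Rl^m$ and a non-zero function $0\leq u\in C_0^\infty(\Rl^m)$. The vectors $k_l=l^\kappa e^{ile\cdot x}u$, $l\in\mathbb N$, are bounded in $\K$ and tend weakly to zero. By compactness and Lemma~\ref{lem:vdm}, we can pass to a subsequence along which
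\[
X_{\Psi_n}(\vartheta)V(g)k_l\to0
\]
for almost all $\vartheta$ and all $g$ in a countable dense subset of $G$. Fix such a $\vartheta$ with $\Psi_n(\bth)\neq0$ and $\te_1\neq\te_0$, and write $R=R(\te_1-\te_0)$.

Let $q_l$ tend weakly to zero and let $k'\in\K$. Apply \eqref{eq:slot} to $W=V(g)q_l\ot V(g)k'$ and the vector $V(g)k_l$. By invariance of $R$,
\begin{equation}\label{eq:null}
\langle q_l\ot k',R(k_l\ot\psi)\rangle\to0
\end{equation}
for $\psi=V(g)^{-1}\psi_0$. These vectors are total by irreducibility, so \eqref{eq:null} holds for all $\psi\in\K$.

Now let $u_0,u',\psi$ be non-negative bump functions concentrated near three distinct points. The first point is to lie in $\{u>0\}$, and the other two outside the support of $u$. Define $q_l$ and $k'$ by
\[
\langle q_l,v\rangle=l^{-\kappa}\int e^{-ile\cdot x}u_0\,v\,d^mx,\qquad\langle k',v\rangle=\int u'\,v\,d^mx .
\]
The $q_l$ are bounded and tend weakly to zero. With $\te=\tau(\te_1-\te_0)$, the left hand side of \eqref{eq:null} is a non-zero constant times
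\[
\iint e^{-ile\cdot(x_1-y_1)}\,|x_1-y_1|^{-m+2i\te}\,\varrho(x_1,y_1)\,d^mx_1\,d^my_1 .
\]
Here $\varrho$ is $u_0(x_1)u(y_1)$ times the integral of the other three factors of \eqref{eq:kernel} against $u'(x_2)\psi(y_2)$. By the choice of supports, $\varrho\in C_0^\infty$. The Fourier transform of $|x|^{-m+2i\te}$ is $c|\eta|^{-2i\te}$ with $c\neq0$, so the double integral equals
\[
c\,l^{-2i\te}\int\varrho(x,x)\,d^mx+o(1).
\]
If the three bumps are narrow enough, the integrand of $\int\varrho(x,x)\,d^mx$ has nearly constant phase, and this integral is non-zero. That contradicts \eqref{eq:null}.

Hence $A\Om\in\Cl\Om$. Since $H+iH$ is dense, $\Om$ is cyclic for the algebra generated by the $e^{i\phi(\xi\ot k)}$ \cite[Sect.~2.2]{CL}. So $\Om$ separates its commutant, and $A\in\Cl1$.
\end{proof}

\section{Conclusion}

We have determined the local subspace of all chiral Yang-Baxter models whose particles form one spin zero principal or complementary series multiplet of the de Sitter group. Only the free Bose and Fermi theories have non-trivial local observables. The half-local constructions of \cite{HL} are unaffected, but no choice of dressing factor, and no other invariant crossing symmetric solution, turns them into an interacting local theory on the lightray. A local chiral sigma model with de Sitter target would need a different particle content, or would have to lie outside this framework.

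Theorem~\ref{thm:HS} holds for any internal space and can be used to test other particle contents. We have not proved the rigidity theorem for the discrete series, for representations with spin, or for reducible representations. In the massive case our result is restricted to the explicit kernels. We have also not addressed the classification of invariant Yang-Baxter functions, or the size of the Euclidean algebras of \cite[Sect.~4.2]{HL}.

\appendix

\section{Proof of Theorem~\ref{thm:rigid}}\label{app}

For $k,k'\in\K$ define an operator $L_{k,k'}$ on $\K$ by $L_{k,k'}q=\langle k|_1R^*(q\ot k')$, so that
\begin{equation}\label{eq:L}
\langle L_{k,k'}q,\psi\rangle=\langle q\ot k',R(k\ot\psi)\rangle,\qquad\|L_{k,k'}\|\leq\|k\|\|k'\| .
\end{equation}
The two symmetry assumptions on $R$ become
\begin{equation}\label{eq:Lcov}
V(g)L_{k,k'}q=L_{V(g)k,V(g)k'}V(g)q,\qquad L_{k,k'}^*=\Gamma L_{\Gamma k',\Gamma k}\Gamma .
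\end{equation}
By the first identity, $L_{k,k'}q$ is a smooth vector whenever $k,k',q$ are smooth.

It suffices to show that $L_{k,k'}$ is a multiple of the identity for all smooth $k,k'$. Indeed, \eqref{eq:L} then equals $\beta(k',k)\langle q,\psi\rangle$ with a bounded invariant sesquilinear form $\beta$. By Schur's lemma $\beta$ is a multiple of the scalar product, and so $R$ is a multiple of $F$.

We first show that $L_{k,k'}$ preserves admissibility. For smooth vectors, admissibility is a vanishing condition at $Q_\infty$. The group moves this condition to every point of the cone, and only scalars respect all the resulting conditions.

\subsection{Preservation of admissibility}

\begin{lemma}\label{lem:adm}
Let $k\in\K^\infty$ and $k'\in\K$. If $q$ is admissible and $\tilde q$ is bounded, then $L_{k,k'}q$ is admissible.
\end{lemma}
\begin{proof}
{\em Step 1: admissible $k$.} Let $k$ be admissible, not necessarily smooth. Let $W=\int T_yq\ot T_yk'\,d\mu(y)$, with $\mu$ of total variation $\|\mu\|$, and put $v=\langle k|_1R^*W$. We claim that
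\begin{equation}\label{eq:star}
\|v\|_*\leq C\big(\|W\|\,\|k\|_*+\|\mu\|\,\|k\|\,\|k'\|\,\|q\|_*\big),
\end{equation}
with $C$ independent of $k,k',q,\mu$.

Fix $g_0\in G$. For $g\in S$, apply \eqref{eq:slot} to the transforms of $W$ and $k$ by $g_0g$. By invariance of $R$,
\begin{align*}
|\langle V(g)v,V(g_0)^{-1}\psi_0\rangle|\leq{}&\|W\|\,\|XV(g_0)V(g)k\|\\
&+\|k\|\|k'\|\int\|\langle V(g_0)V(g)T_yq|_1\Xi\|\,d|\mu|(y).
\end{align*}
Take the norm in $L^2(S,dg)$. By \eqref{eq:orthHS}, Minkowski's inequality and $\|T_yq\|_*=\|q\|_*$, the right hand side is bounded as in \eqref{eq:star}. For $m\geq2$, the left hand side gives $\|\psi_0\|\|v\|_*$ by \eqref{eq:orth}. For $m=1$, irreducibility provides for each sign some $g_0$ with $(V(g_0)^{-1}\psi_0)_\pm\neq0$, which bounds $\|v_\pm\|_*$. This proves \eqref{eq:star}.

{\em Step 2: $k$ in a momentum shell.} Constants may now depend on $q$ and $k'$. Let $\rho\in C_0^\infty(\Rl^m)$ equal $1$ on the ball of radius $2$, and define $W_\epsilon$ by
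\[
\tilde W_\epsilon(\eta_1,\eta_2)=\rho\big((\eta_1+\eta_2)/\epsilon\big)\,\tilde q(\eta_1)\,\tilde k'(\eta_2).
\]
By Fourier inversion, $W_\epsilon$ has the form required in Step 1, with $\|\mu\|$ independent of $\epsilon$. Since $\tilde q$ is bounded, $\|W_\epsilon\|\leq C\epsilon^\alpha$.

Suppose that $\tilde k$ is supported in $\delta/2\leq|\eta|\leq\delta$, where $\delta=2^{-j}$ and $j\geq0$. The operator $R^*$ commutes with functions of the total momentum $\eta_1+\eta_2$. So for $\epsilon\geq\delta$, the vectors $L_{k,k'}q$ and $\langle k|_1R^*W_\epsilon$ agree on $|\eta|\leq\epsilon$. We split the integral $\|L_{k,k'}q\|_*^2$ as follows.
\begin{itemize}
\item On $|\eta|\leq\delta$, use \eqref{eq:star} with $W=W_\delta$ and $\|k\|_*\leq C\delta^{-\alpha}\|k\|$. The contribution is at most $C\|k\|^2$.
\item Each of the $j$ shells $\epsilon/2\leq|\eta|\leq\epsilon$, with $\epsilon=2\delta,4\delta,\dots,1$, contributes at most $C\epsilon^{-m}\|k\|^2\|W_\epsilon\|^2\leq C\|k\|^2$.
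\item The region $|\eta|\geq1$ contributes at most $C\|k\|^2$, by \eqref{eq:L}.
\end{itemize}
Together these give $\|L_{k,k'}q\|_*\leq C\sqrt{j+1}\,\|k\|$.

{\em Step 3: smooth $k$.} Decompose $k$ into its part with $|\eta|\geq1$ and its parts $k_j$ in the shells of Step 2. The first part is admissible, and is covered by \eqref{eq:star} with $\mu$ a point mass. In the principal series, \eqref{eq:decay} gives $k\in L^{4/3}$, hence $\hat k\in L^4$ and $\|k_j\|\leq C2^{-jm/4}$. In the complementary series it gives $k\in L^1$, hence $\|k_j\|\leq C2^{-j(\alpha-s)}$. In both cases $\sum_j\sqrt{j+1}\,\|k_j\|<\infty$, and the lemma follows.
\end{proof}

\subsection{A commutation lemma}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Rl^m,d^mx)$.

\begin{lemma}\label{lem:symbol}
Let $J$ be the Fourier multiplier with symbol $\jmath(\eta)=\log|\eta|$, or with symbol $\jmath(\eta)=|\eta|^\gamma$, $\gamma\in i\Rl\setminus\{0\}$. Let $a_1,\dots,a_4$ be bounded continuous functions such that
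\begin{equation}\label{eq:JJ}
\big(J^*q',(a_1+a_2J)q\big)=\big(q',(a_3+a_4J)q\big)
\end{equation}
whenever $\hat q,\hat q'\in C_0^\infty(\Rl^m\setminus\{0\})$. Then $a_2=0$ and $a_1$ is constant. If $a_2=a_3=0$ is assumed, the conclusion also holds for $\gamma>0$.
\end{lemma}
\begin{proof}
Take $q=e^{i\la\cdot x}u$ and $q'=e^{i\la\cdot x}u'$, with $\hat u,\hat u'\in C_0^\infty(\Rl^m)$ and $\la\in\Rl^m$ large. Taylor's formula gives, in $L^2$,
\begin{equation}\label{eq:taylor}
e^{-i\la\cdot x}Jq=\jmath(\la)u-i\nabla\jmath(\la)\cdot\nabla u+O\big(|\nabla\jmath(\la)|/|\la|\big),
\end{equation}
and similarly for $J^*q'$. For the first two types of symbol, \eqref{eq:JJ} therefore implies
\[
\jmath(\la)^2(u',a_2u)+\jmath(\la)\,(u',(a_1-a_4)u)-(u',a_3u)\to0,\qquad|\la|\to\infty .
\]
Either $\jmath(\la)\to\infty$, or $\jmath(\la)$ returns to every point of the unit circle for arbitrarily large $|\la|$. So all three coefficients vanish, and $a_2=a_3=0$, $a_1=a_4$. For $\gamma>0$ and $a_2=a_3=0$, dividing \eqref{eq:JJ} by $\jmath(\la)$ gives $a_1=a_4$ as well.

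In all cases we now have $(J^*q',a_1q)=(q',a_1Jq)$. The next order of \eqref{eq:taylor} yields
\[
\nabla\jmath(\la)\cdot\int a_1\nabla(\overline{u'}u)\,d^mx=O\big(|\nabla\jmath(\la)|/|\la|\big).
\]
As $\nabla\jmath(\la)$ is a non-zero multiple of $\la$, and the direction of $\la$ is arbitrary, the integral vanishes. The products $\overline{u'}u$ are total in Schwartz space. Hence $\nabla a_1=0$.
\end{proof}

In the rest of the proof $k,k'$ are smooth and $L=L_{k,k'}$.

\subsection{Principal series}

Here $\K=L^2(\Rl^m,d^mx)$. For a point $Q$ of the cone let
\[
\mathcal Z_Q=\Big\{v\in\K^\infty:\ v(Q)=0,\ \ \int_B\omega(P)\,(P\cdot Q)^{-\alpha+s}\,v(P)=0\Big\}.
\]
The integral converges absolutely once $v(Q)=0$, and its integrand has degree $-m$. Hence $V(g)\mathcal Z_Q=\mathcal Z_{gQ}$.

We claim that a smooth vector is admissible if and only if it lies in $\mathcal Z_{Q_\infty}$. If $v\in\mathcal Z_{Q_\infty}$, then $v=O(|x|^{-m-1})$ by \eqref{eq:decay}, and $\int v\,d^mx=0$. So $\hat v$ is bounded and $O(|\eta|^{1/2})$, and $v$ is admissible. A general smooth vector can be written as
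\[
v=v_0+\beta_1e^{-|x|^2}+\beta_2(1+|x|^2)^{-\alpha-s},\qquad v_0\in\mathcal Z_{Q_\infty}.
\]
The Fourier transform of the last function is a non-zero multiple of $|\eta|^sK_s(|\eta|)$, with $K_s$ the modified Bessel function. Near $\eta=0$ it equals $c_1+c_2|\eta|^{2s}+O(|\eta|)$ with $c_2\neq0$, where $|\eta|^{2s}$ is to be replaced by $\log|\eta|$ if $s=0$. Square integrability of $\hat v$ against $|\eta|^{-m}d^m\eta$ thus forces $\beta_2=0$, and then $\beta_1=0$. This proves the claim.

By Lemma~\ref{lem:adm}, $L$ preserves $\mathcal Z_{Q_\infty}$. Since this holds for all smooth $k,k'$, the covariance \eqref{eq:Lcov} gives
\begin{equation}\label{eq:LZ}
L\mathcal Z_Q\subset\mathcal Z_Q\qquad\text{for every }Q .
\end{equation}

At a finite point, $\mathcal Z_{P(x)}$ is given by the conditions $v(x)=(J_0v)(x)=0$, where
\[
(J_0v)(x)=\int\frac{v(x+y)-1_{|y|<1}\,v(x)}{|y|^{m-2s}}\,d^my .
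\]
For large $r$, the operator $J_0$ maps the Sobolev space $H^r(\Rl^m)$ continuously to the bounded continuous functions. By the Fourier transform formula for the regularized power $|y|^{2s-m}$, we have $J_0=c_3J+c_4$ with $c_3\neq0$. Here $J$ has symbol $|\eta|^{-2s}$ if $s\neq0$, and $\log|\eta|$ if $s=0$. So $\mathcal Z_{P(x)}$ is also given by $v(x)=(Jv)(x)=0$.

Choose $u_1,u_2\in C_0^\infty(\Rl^m)$ dual to the two linearly independent functionals $v\mapsto v(0)$ and $v\mapsto(Jv)(0)$. For smooth $q$, the vector $q-q(x)\,T_xu_1-(Jq)(x)\,T_xu_2$ lies in $\mathcal Z_{P(x)}$. So \eqref{eq:LZ} implies the pointwise identities
\[
Lq=a_1q+a_2Jq,\qquad JLq=a_3q+a_4Jq,
\]
where $a_i(x)=(T_{-x}LT_xu_i)(0)$ and $a_{i+2}(x)=(JT_{-x}LT_xu_i)(0)$ for $i=1,2$.

By \eqref{eq:Lcov} we have $T_{-x}LT_xu_i=L_{T_{-x}k,T_{-x}k'}u_i$, and derivatives of this vector obey the Leibniz rule in its three arguments. With \eqref{eq:L}, it is therefore a bounded continuous function of $x$ with values in each $H^r$. Hence $a_1,\dots,a_4$ are bounded and continuous. Pairing the second identity with $q'$ and inserting the first gives \eqref{eq:JJ}. By Lemma~\ref{lem:symbol}, $L$ is a multiple of the identity.

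\subsection{Complementary series}

We use the standard intertwiner \cite{HL,Dob}
\[
(I_\nu v)(Q)=c\int_B\omega(P)\,(P\cdot Q)^{-\alpha+s}\,v(P).
\]
It maps $\K^\infty$ bijectively onto the smooth functions of degree $-\alpha+s$, which we regard as functions on the sphere $\Rl^m\cup\{\infty\}$. We normalize it to be the multiplier $|\eta|^{-2s}$ on the flat base. For $u=I_\nu v$ we then have $\tilde v=|\eta|^s\hat u$. In terms of $u$, the scalar product is $(u',Ju)$, where $J$ has symbol $|\eta|^{2s}$.

If $u$ vanishes near $\infty$, then $u\in C_0^\infty(\Rl^m)$. So $\tilde v$ is bounded, and $v$ is admissible because $s>0$. Conversely, let $v$ be smooth and admissible. Then $\hat v$ is continuous by \eqref{eq:decay}, so admissibility forces $\hat v(0)=0$. This says that $(I_\nu v)(Q_\infty)=0$.

Put $\check L=I_\nu LI_\nu^{-1}$. By Lemma~\ref{lem:adm}, $\check Lu$ vanishes at $\infty$ whenever $u$ vanishes near $\infty$. By \eqref{eq:Lcov}, the same holds at every point of the sphere. Thus $\check L$ does not enlarge supports. Peetre's theorem \cite{Pe} states that a linear map with this property, acting on the smooth functions on a compact manifold, is a differential operator with smooth coefficients.

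For $u\in C_0^\infty(\Rl^m)$, the norm of $e^{i\la\cdot x}u$ in the above scalar product is asymptotic to $|\la|^s\|u\|_{L^2}$. If $\check L$ had order $r\geq1$, the norm of $\check L(e^{i\la\cdot x}u)$ would grow like $|\la|^{s+r}$ for a suitable $u$ and a suitable direction of $\la$. As $L$ is bounded, $\check L$ has order zero. It is multiplication by a smooth function $a_1$ on the sphere.

By the second identity in \eqref{eq:Lcov}, and since $\Gamma$ is complex conjugation up to a phase, $I_\nu L^*I_\nu^{-1}$ is also multiplication by a smooth function, say $\overline{a_4}$. The adjoint relation reads
\[
(u',J(a_1u))=(\overline{a_4}u',Ju)
\]
for Schwartz functions $u,u'$. This is \eqref{eq:JJ} with $\gamma=2s$ and $a_2=a_3=0$. By Lemma~\ref{lem:symbol}, $a_1$ is constant. So $L$ is again a multiple of the identity, and Theorem~\ref{thm:rigid} is proved. \hfill$\square$

\end{document}
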